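\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\fn}{{\mathbb F}_{2^n}}
\newcommand{\fm}{{\mathbb F}_{2^m}}
\newcommand{\ft}{{\mathbb F}_2}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title{Obtaining bent idempotents of every algebraic degree by cancellation in pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
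Tang, Qi, Zhou, and Fan proved that every quadratic bent idempotent over
$\mathbb{F}_{2^{2m}}$ gives rise to bent idempotents of each algebraic degree
from $2$ to $m$. Their proof applies Fourier inversion to the added term and
then analyses the dual of the quadratic function. In this paper, the theorem is
proved in full from the definition of a bent function. Translations by elements
of $\mathbb{F}_{2^m}$ cancel the terms of a Walsh sum in pairs, except on one
set where the added term is constant. Hence the added term changes only the
signs of the Walsh coefficients. The proof needs no Fourier inversion, no
property of the dual, and no explicit form of the quadratic function. The same
cancellation also yields the anti-self-dual bent functions of these authors and
their later generic construction.
\end{abstract}

\section{Introduction}

Bent functions, due to Rothaus \cite{R1976}, are the Boolean functions whose
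Walsh coefficients all have the same absolute value. Their role in
cryptography and coding theory is surveyed in \cite{C2010}. Idempotents, the
functions satisfying $f(x^2)=f(x)$, were considered by Filiol and Fontaine
\cite{FF1998}. In a normal basis they become the rotation symmetric functions.
Carlet \cite{C2014} asked for classes of bent idempotents over
$\mathbb{F}_{2^{2m}}$ with algebraic degree from $5$ to $m$.

Tang, Qi, Zhou, and Fan \cite{TQZF2015} answered this question with functions
of the form
\begin{equation}\label{form}
f(x)=g(x)+F(\Tr_1^n(u_1x),\cdots,\Tr_1^n(u_\tau x)),\qquad n=2m,
\end{equation}
which extend those of Mesnager \cite{M2014}. Their main result
\cite[Theorems III.9 and III.10]{TQZF2015} concerns an arbitrary quadratic bent
idempotent $g$. It states that $f$ is bent for every $F$ and all $u_i\in\fm$.
It also states that a normal basis of $\fm$ and a rotation symmetric $F$ of
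degree $d\geq2$ make $f$ a bent idempotent of degree $d$. The proof expands
$(-1)^F$ in a Fourier series, which reduces the problem to the dual
$\widetilde g$. It then uses that $\widetilde g$ is quadratic and idempotent,
writes $\widetilde g$ as a sum of trace monomials, and expands each monomial at
$\beta+\sum_iw_iu_i$.

Later work made the first step generic. Tang et al.\ \cite{TZQZFH2017} isolated
the condition required of $\widetilde g$, and Zheng et al.\ \cite{ZPKL2019}
restated it through second-order derivatives. Li et al.\ \cite{LKMPTZ2022}
proved a wider criterion by induction. Short proofs of such criteria, again by
Fourier inversion, are given in \cite{LGKPZC2024,XLZTY2021}. To reach the
theorem on idempotents from these criteria, one still has to verify a condition
on dual functions. For the particular quadratic function $\sum_ix_ix_{i+m}$ on
$\ft^n$, the rotation symmetric analogue was proved in coordinates, by Su and
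Tang \cite{ST2015} through a direct computation and in \cite{TQZF2015b} through
the Maiorana-McFarland class \cite{M1973}.

In this paper, we prove the theorem by working with $g$ itself. Translating $g$
by a suitable $v_i\in\fm$ adds $\Tr_1^n(u_ix)$ to it, up to a constant, and
this translation fixes every argument of $F$. It follows by pairing terms that
$\W_f(\beta)=\pm\W_g(\beta)$. The ingredients are classical. The pairing is the
usual reason why a linear structure forces zeros of the Walsh transform
\cite{C2010}. The survival of a single coset is familiar from the
Maiorana-McFarland class and from \cite{ST2015}. The map $L$ used below is the
linearized polynomial of a quadratic function \cite{MLZ2005}. Our contribution
is the proof assembled from them, and the families of bent functions obtained
are all known.

Section II fixes the notation. Section III opens with the cancellation lemma,
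and Section \ref{subA} deduces the main theorem from it. Sections \ref{subB}
and \ref{subC}, which that proof does not use, apply the lemma to Kasami
functions and to the generic construction. Section IV concludes the paper.

\section{Preliminaries}

Throughout, $n=2m$ with $m\geq1$, and $\Tr_1^k(x)=x+x^2+\cdots+x^{2^{k-1}}$ is
the absolute trace of $\mathbb{F}_{2^k}$. We have $\Tr_1^n(x^2)=\Tr_1^n(x)$ and
$\Tr_1^n(x)=\Tr_1^m(x+x^{2^m})$. In particular,
\begin{equation}\label{zero}
\Tr_1^n(z)=0\qquad\text{for all } z\in\fm.
\end{equation}
Every linear map $\fn\to\ft$ equals $\Tr_1^n(ux)$ for exactly one $u\in\fn$. An
element $u\in\fm$ is normal if $u,u^2,\cdots,u^{2^{m-1}}$ is a basis of $\fm$
over $\ft$. Such elements exist for every $m$.

A polynomial over $\ft$ is reduced if it has degree at most one in each
variable. Once linear coordinates on $\fn$ are chosen, a Boolean function
$f:\fn\to\ft$ is given by a unique reduced polynomial. The degree of this
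polynomial does not depend on the coordinates and is called the algebraic
degree of $f$. The derivative of $f$ in the direction $v$ is
$D_vf(x)=f(x+v)+f(x)$. The derivatives of a quadratic function are affine.

\begin{definition}
A Boolean function $f$ is an idempotent if $f(x^2)=f(x)$ for all $x\in\fn$. A
polynomial $F(X_1,\cdots,X_m)$ is rotation symmetric if it equals
$F(X_m,X_1,\cdots,X_{m-1})$.
\end{definition}

\begin{definition}
The Walsh transform of $f$ is
$$
\W_f(\beta)=\sum_{x\in\fn}(-1)^{f(x)+\Tr_1^n(\beta x)},\qquad\beta\in\fn.
$$
The function $f$ is bent if $\W_f(\beta)=\pm2^m$ for all $\beta$. Its dual
$\widetilde f$ is then defined by $\W_f(\beta)=2^m(-1)^{\widetilde f(\beta)}$,
and $f$ is anti-self-dual if $\widetilde f=f+1$.
\end{definition}

An affine function has a Walsh coefficient $\pm2^n$, so it is never bent.

\section{Bent functions and bent idempotents by cancellation in pairs}

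In this section, $\tau$ is any positive integer and $F$ is any reduced
polynomial in $\ft[X_1,\cdots,X_\tau]$.

\begin{lemma}\label{pair}
Let $g,\varphi_1,\cdots,\varphi_\tau$ be Boolean functions on $\fn$. Suppose
that $v_i\in\fn$ and $c_i\in\ft$ satisfy
$$
g(x+v_i)=g(x)+\varphi_i(x)+c_i,\qquad \varphi_j(x+v_i)=\varphi_j(x)
$$
for all $x$ and all $1\leq i,j\leq\tau$. Then
$f=g+F(\varphi_1,\cdots,\varphi_\tau)$ satisfies
$$
\W_f(\beta)=(-1)^{F(c_1+\Tr_1^n(v_1\beta),\,\cdots,\,c_\tau+\Tr_1^n(v_\tau\beta))}\,\W_g(\beta).
$$
\end{lemma}
\begin{proof}
For $\mathbf y\in\ft^\tau$, let $S_{\mathbf y}$ be the sum of
$(-1)^{g(x)+\Tr_1^n(\beta x)}$ over the set of $x$ with
$(\varphi_1(x),\cdots,\varphi_\tau(x))=\mathbf y$. Then
$$
\W_g(\beta)=\sum_{\mathbf y}S_{\mathbf y},\qquad
\W_f(\beta)=\sum_{\mathbf y}(-1)^{F(\mathbf y)}S_{\mathbf y}.
$$
The translation $x\mapsto x+v_i$ permutes this set and multiplies every term of
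$S_{\mathbf y}$ by $(-1)^{y_i+c_i+\Tr_1^n(v_i\beta)}$. Hence $S_{\mathbf y}=0$
unless $y_i=c_i+\Tr_1^n(v_i\beta)$ for all $i$, and both sums reduce to this
one $\mathbf y$.
\end{proof}

\subsection{Bent functions and bent idempotents from quadratic bent idempotents}\label{subA}

The next lemma supplies the translations.

\begin{lemma}\label{subfield}
Let $g$ be a quadratic bent idempotent on $\fn$. For every $u\in\fm$, there is
$v\in\fm$ such that $D_vg(x)=\Tr_1^n(ux)+D_vg(0)$ for all $x$.
\end{lemma}
\begin{proof}
As $D_vg$ is affine, the equation $D_vg(x)=\Tr_1^n(L(v)x)+D_vg(0)$ defines a
map $L:\fn\to\fn$.

Suppose that $L(v)=L(w)$, and put $a=v+w$. Then $g(x+v)+g(x+w)$ is a constant
$c$, that is, $g(x+a)=g(x)+c$. Substituting $x+a$ for $x$ in the Walsh sum
gives $\W_g(\beta)=(-1)^{c+\Tr_1^n(a\beta)}\W_g(\beta)$. Since $\W_g$ has no
zero, $\Tr_1^n(a\beta)$ is constant in $\beta$, and $a=0$. So $L$ is a
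permutation of $\fn$.

As $g$ is an idempotent, $D_{v^2}g(x^2)=D_vg(x)$, which gives $L(v^2)=L(v)^2$.
For $v=L^{-1}(u)$ we get $L(v^{2^m})=u^{2^m}=L(v)$. Hence $v^{2^m}=v$.
\end{proof}

The following two theorems make up the main result of \cite{TQZF2015}. The
first is stated without the restrictions $\tau\leq m$ and $u_i\neq0$ made
there.

\begin{theorem}\label{bent}
Let $g$ be a quadratic bent idempotent on $\fn$ and $u_1,\cdots,u_\tau\in\fm$.
Then the function $f$ in Equation (\ref{form}) is bent. Its dual is
$$
\widetilde f(x)=\widetilde g(x)+F(c_1+\Tr_1^n(v_1x),\cdots,c_\tau+\Tr_1^n(v_\tau x)),
$$
where $v_i\in\fm$ corresponds to $u_i$ in Lemma \ref{subfield} and
$c_i=g(v_i)+g(0)$.
\end{theorem}
\begin{proof}
Put $\varphi_i(x)=\Tr_1^n(u_ix)$, so that $g(x+v_i)=g(x)+\varphi_i(x)+c_i$.
Since $u_jv_i\in\fm$, Equation (\ref{zero}) gives
$\varphi_j(x+v_i)=\varphi_j(x)$. Lemma \ref{pair} now gives
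$\W_f(\beta)=\pm\W_g(\beta)=\pm2^m$, with the stated sign.
\end{proof}

\begin{theorem}\label{main}
Let $g$ be a quadratic bent idempotent on $\fn$, $u$ a normal element of $\fm$,
and $F\in\ft[X_1,\cdots,X_m]$ a reduced polynomial of degree $d$. Then
$$
f(x)=g(x)+F(\Tr_1^n(ux),\Tr_1^n(u^2x),\cdots,\Tr_1^n(u^{2^{m-1}}x))
$$
is bent. If $F$ is rotation symmetric, then $f$ is a bent idempotent. If
$d\geq2$, then $f$ has algebraic degree $d$.
\end{theorem}
\begin{proof}
Theorem \ref{bent} shows that $f$ is bent. Put
$\varphi_i(x)=\Tr_1^n(u^{2^{i-1}}x)$. Since $u^{2^m}=u$, we have
$\varphi_{i+1}(x^2)=\varphi_i(x)$ with indices modulo $m$. So squaring $x$
shifts the arguments of $F$ cyclically, and $f(x^2)=f(x)$ when $F$ is rotation
symmetric.

The linearly independent forms $\varphi_1,\cdots,\varphi_m$ extend to
coordinates on $\fn$, in which the reduced polynomial of $f+g$ is $F$ itself.
Thus $f$ has degree $d$ if $d\geq3$. If $d=2$, then $f$ has degree at most $2$,
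and equality holds because a bent function is not affine.
\end{proof}

\begin{remark}
This completes the proof of the main result. The dual of $g$ entered only as a
name for the sign of $\W_g$, and no formula for $g$ or $L$ was needed.
\end{remark}

\subsection{Bent functions from Kasami functions}\label{subB}

For a Kasami function, the translations can be written down. We recover
\cite[Theorem III.1]{TQZF2015}, where the first term of the dual is misprinted
with $\lambda$ for $\lambda^{-1}$. For $\lambda\in\fm^{\times}$, write
$g_\lambda(x)=\Tr_1^m(\lambda x^{2^m+1})$.

\begin{theorem}\label{kasami}
Let $\lambda\in\fm^{\times}$, and let $u_1,\cdots,u_\tau\in\fn$ satisfy
$\Tr_1^n(\lambda^{-1}u_i^{2^m}u_j)=0$ for $i<j$. Then the function $f$ in
Equation (\ref{form}) with $g=g_\lambda$ is bent, and
$$
\widetilde f(x)=g_{\lambda^{-1}}(x)+1+F(X_1,\cdots,X_\tau),\qquad
X_i=g_{\lambda^{-1}}(u_i)+\Tr_1^n(\lambda^{-1}u_i^{2^m}x).
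$$
\end{theorem}
\begin{proof}
Expanding the product $(x+v)(x^{2^m}+v^{2^m})$ with $v=\lambda^{-1}u^{2^m}$
gives, for every $u\in\fn$,
\begin{equation}\label{shift}
g_\lambda(x+\lambda^{-1}u^{2^m})=g_\lambda(x)+\Tr_1^n(ux)+g_{\lambda^{-1}}(u).
\end{equation}
Hence $\W_{g_\lambda}(u)=(-1)^{g_{\lambda^{-1}}(u)}\W_{g_\lambda}(0)$. The map
$x\mapsto x^{2^m+1}$ takes each value in $\fm^{\times}$ exactly $2^m+1$ times,
so $\W_{g_\lambda}(0)=1-(2^m+1)=-2^m$. Thus $g_\lambda$ is bent with dual
$g_{\lambda^{-1}}+1$.

Put $v_i=\lambda^{-1}u_i^{2^m}$. The value $\Tr_1^n(u_jv_i)$ is symmetric in
$i$ and $j$, because the trace is invariant under $z\mapsto z^{2^m}$. It
vanishes for $i<j$ by hypothesis and for $i=j$ by Equation (\ref{zero}). By
Equation (\ref{shift}), Lemma \ref{pair} applies with
$\varphi_i(x)=\Tr_1^n(u_ix)$ and $c_i=g_{\lambda^{-1}}(u_i)$.
\end{proof}

The next corollary contains the answers given in \cite{TQZF2015} to the
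questions of Carlet \cite{C2014} and Mesnager \cite{M2014}.

\begin{corollary}
{\rm (1)} For every $2\leq d\leq m$, there is a bent idempotent on $\fn$ of
algebraic degree $d$.

{\rm (2)} Fix $u_1,\cdots,u_\tau\in\fm$ with $\Tr_1^m(u_i)=0$, and take
$g=g_1$. As $F$ varies, the functions in Equation (\ref{form}) form a family of
anti-self-dual bent functions which contains the sum of any three of its
members.
\end{corollary}
\begin{proof}
(1) The function $g_1$ is a quadratic bent idempotent. Apply Theorem \ref{main}
to it, with $F$ the elementary symmetric polynomial of degree $d$.

(2) The hypothesis of Theorem \ref{kasami} holds by Equation (\ref{zero}).
Since $g_1(u_i)=\Tr_1^m(u_i^2)=0$, we have $X_i=\Tr_1^n(u_ix)$ and
$\widetilde f=f+1$. The members given by $F_1,F_2,F_3$ add up to the member
given by $F_1+F_2+F_3$.
\end{proof}

\subsection{Bent functions from the generic construction}\label{subC}

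For bent $g$, Lemma \ref{pair} is the dual form of
\cite[Theorem 8]{TZQZFH2017}. It therefore gives a proof of that theorem as
well, which we state as in \cite{ZPKL2019}. Here we use the standard fact that
the dual of a bent function $h$ is bent and has dual $h$ \cite{C2010}.

\begin{theorem}\label{generic}
Let $g$ be bent, and let $u_1,\cdots,u_\tau\in\fn$ satisfy
$D_{u_i}D_{u_j}\widetilde g=0$ for $i<j$. Then the function $f$ in Equation
(\ref{form}) is bent with dual
$h=\widetilde g+F(D_{u_1}\widetilde g,\cdots,D_{u_\tau}\widetilde g)$.
\end{theorem}
\begin{proof}
Derivatives commute and $D_uD_u=0$, so the hypothesis holds for all $i,j$.
Apply Lemma \ref{pair} to $\widetilde g$ with $v_i=u_i$,
$\varphi_i=D_{u_i}\widetilde g$, and $c_i=0$. It gives
$\W_h(\beta)=2^m(-1)^{f(\beta)}$. So $h$ is bent with dual $f$, and the theorem
follows.
\end{proof}

\begin{remark}
The Gold-like, Niho, and Maiorana-McFarland families of \cite{TQZF2015} come
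from checking the hypothesis of Theorem \ref{generic} on known duals. We do not
repeat those checks.
\end{remark}

\section{Conclusion}

We have reproved the theorem of Tang, Qi, Zhou, and Fan on bent idempotents of
every algebraic degree from two elementary observations. The linear terms
$\Tr_1^n(ux)$ with $u\in\fm$ are, up to constants, derivatives of $g$ along
$\fm$. Translations along these directions cancel every part of the Walsh sum
except one, on which the added term is constant. The second observation also
gives the duals, the anti-self-dual family, and the generic construction.

\end{document}
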